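\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{An exactly single-mode photon pair source at any brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We design a single-pass type-II parametric down-conversion source in a waveguide whose unfiltered output occupies exactly one pair of temporal modes at any prescribed mean photon number $n$, with time ordering included to all orders. Both modes can be chosen freely. A crystal of finite length then gives a Schmidt number of $1$ and a two-photon interference visibility of $100\%$, without symmetric group-velocity matching. The required coupling has a closed form and calls for a shaped pump that crosses the waveguide. We prove that no single pass with the same integrated coupling is brighter, bound the effect of shaping errors, and show that a conventional guided pump cannot give exactly one mode in a finite crystal. For a guided pump with symmetric group-velocity matching we give two further designs. One leaves fewer than $0.16$ photons per beam in unwanted modes at every gain, which guarantees a purity of $99.6\%$ at $n=80$. The other lowers the leading gain-induced impurity $229$-fold relative to Gaussian apodization and $14$-fold relative to the double-pass scheme. All results are analytical and refer to the standard lossless model with linear dispersion and an undepleted pump.
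\end{abstract}

\section{Introduction}
Photonic quantum circuits work by interfering light from many sources, and they need that light to arrive in one common mode \cite{klm}. Early circuits used weakly pumped sources that rarely emit more than one photon pair. Gaussian boson sampling \cite{gbs} and the heralding of large non-Gaussian states need many pairs per pulse. A good source should thus stay pure and indistinguishable as it becomes bright.

For weak parametric down-conversion (PDC) the method is well established. One matches the pump spectrum to the dispersion of the medium so that the joint spectral amplitude (JSA) factorizes \cite{grice}. In this way Harder et al.\ \cite{harder} obtained a purity above $80\%$ and a Hong-Ou-Mandel (HOM) visibility of $94.8\%$ between signal and idler, in a KTP waveguide without narrowband filters. The $59^\circ$ phasematching angle of their waveguide limited the visibility of the decorrelated state to $96.7\%$. They also reached about $80$ pairs per pulse, but characterized the modes only at low power. Gaussian apodization of the nonlinearity \cite{branczyk}, which together with a Gaussian pump is optimal at first order \cite{gaussopt}, has since brought the visibility between independent unfiltered sources to about $98\%$ \cite{pickston,faleo}. Noncollinear and spatiotemporally shaped pumps give further control over the first-order JSA \cite{walton,valencia,montenegro}.

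At higher gain, time ordering restores the correlations that these methods remove \cite{christ13,qs15,quesada20,triginer}. Calculations for apodized waveguides find that the purity first falls with gain and recovers only when one of several amplified modes outgrows the rest \cite{kumar}. The best remedy known to us is the double pass analyzed by Houde and Quesada \cite{hq23,hq24}. It reduces the change of the dominant mode between weak pumping and $n\approx10$ from more than $10\%$ to about $1\%$, but it relies on symmetric group-velocity matching and leaves some population in other modes. Cascades of weak stages, developed for frequency conversion, remove time-ordering effects only in the limit of infinitely many stages \cite{reddy,qs16}.

In this paper we give a single-pass source that is exactly decorrelated, has identical signal and idler modes, and is optimally bright, at every gain. We also derive bounds for sources that only approximate it, and use them to improve conventional sources with a guided pump. The propagation equations are those of the nonstationary Dirac scattering problem \cite{nizhnik}. The functional form of our coupling is known there from the lump and dromion solutions of soliton theory \cite{kaup,boiti,fokas}, and our sum rule is a relative of the nonlinear Plancherel identity \cite{taothiele}. We claim no priority for these mathematical objects. To our knowledge the resulting quantum source, its optimality, the error bounds and the guided-pump designs are new.

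The work is theoretical. We assume one spatial mode for each of signal and idler, a classical undepleted pump, no loss inside the crystal, and no group-velocity dispersion. These are also the assumptions of Refs.~\cite{hq23,hq24}.

\section{Theory}
\subsection{Parametric down-conversion at arbitrary gain}
The signal and idler envelopes $a$ and $b$, normalized to photon flux, obey \cite{quesada20}
\be
(\partial_z+k_s'\partial_t)\,a=Q(z,t)\,b^\dagger,\qquad
(\partial_z+k_i'\partial_t)\,b=Q(z,t)\,a^\dagger .
\label{eq:zt}
\ee
Here $k'_s$ and $k'_i$ are the inverse group velocities, and $Q$ is the pump amplitude times the effective nonlinearity. We label the beams so that $\mu=k_i'-k_s'>0$. In the coordinates $x=t-k_s'z$ and $y=k_i'z-t$, for which $x+y=\mu z$, the equations become
\be
\partial_y a=q\,b^\dagger,\qquad \partial_x b=q\,a^\dagger,\qquad q=Q/\mu .
\label{eq:xy}
\ee
They are symmetric under the exchange $(a,x)\leftrightarrow(b,y)$. The inputs $a_\In(x)=a(x,-\infty)$ and $b_\In(y)=b(-\infty,y)$ are in the vacuum state, and the outputs are the limits at $+\infty$. To first order, $q(x,y)$ is the two-photon amplitude and its Fourier transform is the JSA. We call
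\be
N=\|q\|^2=\int\dd x\,\dd y\,|q|^2
\ee
the integrated coupling and assume $0<N<\infty$. It is the pair number predicted by linear extrapolation from low pump energy.

To solve Eq.~(\ref{eq:xy}) we integrate the idler equation and insert it into the signal equation. With $q_y=q(\cdot,y)$ this gives $\partial_y a=T_ya+q_yb_\In^\dagger(y)$, where $T_y$ has the kernel
\be
T_y(x,x')=q(x,y)\,q^*(x',y)\,\theta(x-x')
\ee
and $\theta$ is the step function. Since $\|T_y\|\le\|q_y\|^2$ is integrable, the equation $\partial_yA(y)=T_yA(y)$ with $A(-\infty)=1$ has a unique invertible solution, given by a convergent Dyson series. Writing $A=A(\infty)$, we have
\be
a_\Out=A\,a_\In+B\,b_\In^\dagger,\qquad B(\cdot,y)=A\,A(y)^{-1}q_y .
\label{eq:io}
\ee
The output is a product of two-mode squeezed vacua, one for each pair of Schmidt modes. Their mean photon numbers $n_0\ge n_1\ge\dots$ are the eigenvalues of $BB^\dagger=AA^\dagger-1$. We write $n=\sum_kn_k$ for the photon number per beam and $m=n-n_0$ for the part in unwanted modes. The purity $P$, the Schmidt number $K$ and the unheralded correlation function are related by \cite{christ11}
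\be
P=\frac1K=g^{(2)}(0)-1=\frac{\sum_kn_k^2}{n^2}\ge\Big(1-\frac mn\Big)^2 .
\label{eq:purity}
\ee

Every coupling satisfies the sum rule
\be
\sum_k\ln(1+n_k)=N .
\label{eq:sum}
\ee
To prove it, note that the two step functions in $T_y+T_y^\dagger$ add to one, so $T_y+T_y^\dagger=|q_y\rangle\langle q_y|$. The operator $G(y)=A(y)^\dagger A(y)$ therefore obeys
\be
\partial_yG=A(y)^\dagger|q_y\rangle\langle q_y|A(y).
\label{eq:G}
\ee
Thus $G-1$ is of trace class, and $\partial_y\ln\det G=\mathrm{Tr}(G^{-1}\partial_yG)=\|q_y\|^2$. Integration gives $\ln\det(A^\dagger A)=N$. Since $A^\dagger A$ and $AA^\dagger$ have the same eigenvalues $1+n_k$, Eq.~(\ref{eq:sum}) follows.

\subsection{Exactly decorrelated down-conversion}
Choose any normalized signal mode $u(x)$, any normalized idler mode $v(y)$, and a number $0<\lambda<1$. Define
\be
\boxed{\;q_*(x,y)=\frac{\lambda\,u(x)\,v(y)}{1-\lambda^2U(x)V(y)}\;},\qquad
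U(x)=\int_x^\infty|u|^2,\quad V(y)=\int_y^\infty|v|^2 .
\label{eq:qstar}
\ee
Our main result is that this coupling generates exactly the state
\be
|\Psi\rangle=\sqrt{1-\lambda^2}\,\exp\!\big(\lambda\,a_u^\dagger b_v^\dagger\big)|0\rangle,
\qquad a_u^\dagger=\int u\,a_\Out^\dagger,\quad b_v^\dagger=\int v\,b_\Out^\dagger ,
\label{eq:state}
\ee
where $|0\rangle$ is the vacuum of the output operators. This state has $K=1$ and $n=\lambda^2/(1-\lambda^2)$. The numerator of Eq.~(\ref{eq:qstar}) is the usual separable amplitude, and the denominator compensates for time ordering.

For the proof we write down the fields inside the crystal. Let $d=1-\lambda^2UV$, $\mathcal A(x)=\int_x^\infty u^*a_\Out$ and $\mathcal B(y)=\int_y^\infty v\,b_\Out^\dagger$, and set
\be
a=a_\Out+\lambda u\,\frac{\lambda V\mathcal A-\mathcal B}{d},\qquad
b^\dagger=b_\Out^\dagger+\lambda v^*\,\frac{\lambda U\mathcal B-\mathcal A}{d}.
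\label{eq:fields}
\ee
These expressions tend to the output operators as $y\to\infty$ and $x\to\infty$, respectively. Using $\partial_yd=\lambda^2U|v|^2$ and then $d+\lambda^2UV=1$, we find
\be
\partial_ya=\frac{\lambda uv}{d}\Big[b_\Out^\dagger-\lambda v^*\mathcal A-\lambda^2Uv^*\,\frac{\lambda V\mathcal A-\mathcal B}{d}\Big]=q_*b^\dagger .
\ee
The relation $\partial_xb^\dagger=q_*^*a$ follows by symmetry, so Eq.~(\ref{eq:fields}) is the solution of Eq.~(\ref{eq:xy}).

Now let $y\to-\infty$, where $V\to1$ and $\mathcal B\to b_v^\dagger$. In terms of $C(x)=a_\Out(x)-\lambda u(x)b_v^\dagger$, the first expression becomes
\be
a_\In(x)=C(x)+\frac{\lambda^2u(x)}{1-\lambda^2U(x)}\int_x^\infty u^*C .
\ee
Every $C(x)$ annihilates $|\Psi\rangle$. Hence so does every $a_\In(x)$ and, by symmetry, every $b_\In(y)$. The state $|\Psi\rangle$ is therefore the input vacuum expressed in output operators, which proves Eq.~(\ref{eq:state}).

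We will also need the input mode that feeds $u$. Replacing $a_\Out$ by $u$ and $b_\Out^\dagger$ by $\lambda v^*$ in Eq.~(\ref{eq:fields}) gives the classical solution $a=u(1-\lambda^2V)/d$, $b^\dagger=\lambda v^*(1-U)/d$. It has no idler input, so
\be
A\,u_\In=e^{N_*/2}\,u,\qquad u_\In=\frac{\sqrt{1-\lambda^2}\;u}{1-\lambda^2U},\qquad N_*=\|q_*\|^2=-\ln(1-\lambda^2).
\label{eq:uin}
\ee
Taking $U$ as the integration variable shows that $\|u_\In\|=1$.

\subsection{Source characterization}
\label{sec:char}
\paragraph{The limit of a guided pump}
A conventional source has a poling profile $g$ and a pump pulse $p$ that keeps its shape, so that
\be
Q=g(z)\,p(\tau),\qquad \tau=t-k_p'z=(1-\eta)x-\eta y,\qquad \eta=(k_p'-k_s')/\mu .
\label{eq:guided}
\ee
Symmetric group-velocity matching means $\eta=1/2$. We show that such a source never has $K=1$ if the crystal is finite. The same holds for an infinite crystal if $g$ and $p$ are smooth and free of zeros, which includes ideal Gaussians.

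Suppose that $K=1$. By Eq.~(\ref{eq:G}), $G(y)-1$ is positive and increases to an operator of rank one. Hence $G(y)^{-1}=1-H(y)|f\rangle\langle f|$ for a fixed unit vector $f$. The operators $A(y)$ and $A(y)^{-1}$ are causal in $x$. The restriction of $G^{-1}=A^{-1}(A^{-1})^\dagger$ to the half line $x'<x$ is therefore the operator $G^{-1}$ of the coupling cut off at $x$. Its determinant is $1-F(x)H(y)$, with $F(x)=\int_{-\infty}^x|f|^2$. The sum rule for the cut-off coupling then gives
\be
\int_{-\infty}^x\!\int_{-\infty}^y|q|^2=-\ln(1-FH),\qquad\text{so}\qquad |q|^2=\frac{F'(x)H'(y)}{(1-FH)^2}.
\label{eq:necessary}
\ee

Up to a null set, $q$ is thus nonzero exactly on the product of a set of $x$ and a set of $y$. In a finite crystal both sets are bounded. As $z$ approaches the end of the interaction region, $(x,y)$ is forced toward one corner point, and the range of $\tau$ shrinks to zero. In Eq.~(\ref{eq:guided}) this range does not depend on $z$, which is a contradiction.

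In the smooth case, Eq.~(\ref{eq:necessary}) implies Liouville's equation $\partial_x\partial_y\ln|q|^2=2|q|^2$. For the coupling (\ref{eq:guided}), the left side is the sum of a function of $z$ and a function of $\tau$, while the right side is a product of such functions. A mixed difference gives $(|g(z)|^2-|g(z')|^2)(|p(\tau)|^2-|p(\tau')|^2)=0$ for all arguments. One factor is then constant, which contradicts $N<\infty$.

\paragraph{Distance from the ideal source}
An arbitrary coupling $q$ can be compared with any $q_*$ through the number
\be
\Delta=\|q\|^2-\ln|M(q)|^2,\qquad M(q)=\langle u|A|u_\In\rangle ,
\ee
where $A$ belongs to $q$, while $u$ and $u_\In$ belong to $q_*$. Let $n_u$ be the number of signal photons in the mode $u$. Then $|M|^2\le\|A^\dagger u\|^2=1+n_u\le1+n_0$. The sum rule gives $1+n\le(1+n_0)(1+m)\le e^{\|q\|^2}$. Together these yield $\Delta\ge0$ and
\be
m\le e^\Delta-1,\qquad 1-\frac{n_u}{n}\le\Big(1+\frac1n\Big)\Delta,\qquad \|q\|^2\le\ln(1+n)+\Delta .
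\label{eq:conseq}
\ee

We can bound $\Delta$ without solving the propagation equations. By rephasing $a$ and $b$ we may take $u,v\ge0$. If $q\ge0$ in this convention, then
\be
\Delta\le\int\dd x\,\dd y\,\Big(q^2-q_*^2-q_*^2\ln\frac{q^2}{q_*^2}\Big).
\label{eq:KL}
\ee
If instead $q$ is complex, with $\|q-q_*\|\le\kappa\|q_*\|$ and $(1+N_*)\kappa\le0.1$, then
\be
\Delta\le(2N_*+2.5N_*^2)\,\kappa^2 .
\label{eq:tol}
\ee
The same bounds hold for the idler. Since $N_*$ is logarithmic in the photon number, the sensitivity to errors grows very slowly with brightness.

\paragraph{Proof of the two bounds}
The Dyson series reads
\be
M(q)=\sum_{j\ge0}\;\int_{\substack{x_0<\dots<x_j\\ y_1<\dots<y_j}}u(x_j)\,u_\In(x_0)\prod_{i=1}^jq(x_i,y_i)\,q^*(x_{i-1},y_i).
\label{eq:dyson}
\ee
It converges absolutely, and its coefficients are nonnegative. We know that $\mathrm{Re}\,M(q)\le e^{\|q\|^2/2}$, with equality at $q_*$ by Eq.~(\ref{eq:uin}). The first variations of the two sides must therefore agree at $q_*$. With $M_*=e^{N_*/2}$, the part $M_1(\delta)$ of $M(q_*+\delta)$ that is of first order in $\delta$ satisfies
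\be
\mathrm{Re}\,M_1(\delta)=M_*\int q_*\,\mathrm{Re}\,\delta .
\label{eq:var}
\ee

For Eq.~(\ref{eq:KL}) we use a convexity argument of the kind known for positive matrices \cite{kingman}. At $q=q_*$ the integrands of Eq.~(\ref{eq:dyson}), divided by $M_*$, define a probability distribution on chains of points $(x_{i-1},y_i)$, $(x_i,y_i)$. Take $\delta=\chi q_*$ in Eq.~(\ref{eq:var}), with $\chi$ real and bounded. This shows that the sum of $\chi$ over a chain has mean $\int\chi q_*^2$, so the mean density of points is $q_*^2$. Jensen's inequality now gives
\be
\ln\frac{M(q)}{M_*}\ \ge\ \ln\mathbb E\prod_{\rm points}\frac q{q_*}\ \ge\ \mathbb E\sum_{\rm points}\ln\frac q{q_*}\ =\ \int q_*^2\ln\frac q{q_*}.
\ee
The last integral converges absolutely whenever the right side of Eq.~(\ref{eq:KL}) is finite. Inserting it into the definition of $\Delta$ proves Eq.~(\ref{eq:KL}).

For Eq.~(\ref{eq:tol}), put $\delta=q-q_*$. Because the coefficients are nonnegative, the terms of second and higher order in $\delta$ are bounded in modulus by $M(q_*+|\delta|)-M_*-M_1(|\delta|)$. By $|M(q)|\le e^{\|q\|^2/2}$, Eq.~(\ref{eq:var}) and $\int q_*|\delta|\le N_*\kappa$, this is at most $M_*R$, where
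\be
R=e^{N_*\kappa+N_*\kappa^2/2}-1-N_*\kappa\le(0.58N_*^2+0.5N_*)\kappa^2 .
\ee
Let $\ell=\int q_*\mathrm{Re}\,\delta$ and $\omega=\ell-R$. Then $|M(q)|\ge M_*(1+\omega)$ and $\|q\|^2\le N_*+2\ell+N_*\kappa^2$, so
\be
\Delta\le N_*\kappa^2+2R+2[\omega-\ln(1+\omega)].
\ee
Since $|\omega|\le1.06N_*\kappa\le0.106$, the bracket is at most $\omega^2/[2(1-|\omega|)]\le0.63N_*^2\kappa^2$. This proves Eq.~(\ref{eq:tol}).

\section{Design results}
\subsection{Proposed setup}
The retarded time of the idler is $-y$, so identical wave packets correspond to $v(y)=u(-y)$. With $W(t)=\int_{-\infty}^t|u|^2$, the required coupling is
\be
Q(z,t)=\frac{\mu\lambda\,u(t-k_s'z)\,u(t-k_i'z)}{1-\lambda^2\,[1-W(t-k_s'z)]\,W(t-k_i'z)},\qquad\lambda^2=\frac n{1+n}.
\label{eq:design}
\ee
Let $u$ vanish outside an interval of duration $T$, for example $u\propto\cos^2(\pi t/T)$ for $|t|<T/2$. Then $Q$ vanishes for $|z|>T/\mu$, and a crystal of length $L=2T/\mu$ introduces no truncation error. For KTP, with a group index difference of about $0.09$, the $8$~mm length used in Ref.~\cite{harder} accommodates $T\approx1.2$~ps.

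By Sec.~\ref{sec:char}, the pump pulse has to change its shape along the guide. This can be arranged by sending a wide pump beam across a uniformly poled guide at an angle $\vartheta$, so that each position $z$ is driven by its own part of the beam. Walton et al.\ \cite{walton} proposed side illumination to control the first-order JSA. Here signal and idler travel in the same direction, and tilted domain walls can take up the transverse pump momentum.

The linear optics of the guide is invariant in $z$ and $t$. It therefore conserves the frequency offset $\Omega$ and the longitudinal wavenumber offset $k$ of each pump component $E(\Omega,k)$, and
\be
Q(z,t)=\int\dd\Omega\,\dd k\;\Gamma(\Omega,k)\,E(\Omega,k)\,e^{ikz-i\Omega t},
\ee
where $\Gamma$ is the nonlinear overlap with the two guided modes. For an unguided pump, $\Omega$ and $k$ are independent variables. We assume that $\Gamma$ has no zeros in the occupied band and set $E=\tilde Q/\Gamma$, with $\tilde Q$ the Fourier transform of Eq.~(\ref{eq:design}). A $4f$ shaper with a two-dimensional mask \cite{wefers} is the natural tool for preparing this field. Its finite bandwidth and resolution contribute to $\kappa$ in Eq.~(\ref{eq:tol}).

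Known phase perturbations can be cancelled with the same mask. Add real terms $\gamma_s(x,y)$ and $\gamma_i(x,y)$ to Eq.~(\ref{eq:xy}) in the form $i\gamma_sa$ and $i\gamma_ib$. They are removed by rephasing $a$ with $\Phi_s=-\int_y^\infty\gamma_s\,\dd y'$ and $b$ with $\Phi_i=-\int_x^\infty\gamma_i\,\dd x'$. The coupling $q_*e^{i(\Phi_s+\Phi_i)}$ then generates Eq.~(\ref{eq:state}) again. This covers a measured nonuniformity of the propagation constants. For constant $\Gamma$ it also covers cross-phase modulation by the pump, because the correction leaves the pump intensity unchanged.

\subsection{Spectral purity}
\paragraph{Crossed pump}
Equation~(\ref{eq:design}) gives $P=1$ and $g^{(2)}(0)=2$ exactly. To illustrate the tolerance, take a target of $n=80$, so that $N_*=\ln81=4.39$. Allow an arbitrary amplitude and phase error of $1\%$ in the root-mean-square sense. Equation~(\ref{eq:tol}) gives $\Delta<0.0058$, and $|M|\ge M_*(1+\omega)$ keeps $n$ above $72$. By Eqs.~(\ref{eq:purity}) and (\ref{eq:conseq}), the purity exceeds $99.98\%$, and less than $0.6\%$ of either beam lies outside its target mode.

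\paragraph{Guided pump at high gain}
If a conventional source is made brighter by raising the pump power alone, $m$ grows without bound. Indeed, by Eq.~(\ref{eq:zt}) the norm of a classical field grows at a rate of at most $\sup_t|Q|$. Hence $\ln(1+n_0)\le2\int\dd z\,\sup_t|Q|=2C_0\sqrt N$, where $C_0$ depends only on the shapes and is finite for bounded $p$ and integrable $g$. The sum rule then gives $m\ge N-2C_0\sqrt N$.

Suitable shapes prevent this growth. We take $\eta=1/2$ and use as a reference the modes $u=v=(2T)^{-1/2}\sech(\,\cdot\,/T)$. For these, Eq.~(\ref{eq:qstar}) takes the dromion form
\be
q_*=\frac{\lambda/T}{\cosh\sigma+\varepsilon\cosh\zeta},\qquad
\sigma=\frac{2\tau}T,\quad\zeta=\frac{\mu z}T-\ln\varepsilon,\quad\varepsilon=\sqrt{1-\lambda^2}.
\ee
We replace it by the product
\be
q=\frac\lambda T\cdot\frac1{\cosh\sigma+\varepsilon}\cdot\frac1{1+\beta\varepsilon(\cosh\zeta-1)},\qquad\beta=\frac{0.7}{1+\varepsilon}.
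\label{eq:sech}
\ee
At high gain this is a sech pump of fixed amplitude in a flat-topped poling profile, whose length grows as $(T/\mu)\ln n$. As $\lambda$ runs from $0$ to $1$, $n$ takes every positive value. We show that for all $\lambda$
\be
\Delta<0.146,\qquad m<0.16,\qquad P\ge(1-0.16/n)^2\quad(n\ge0.16).
\label{eq:uniform}
\ee
In particular $P\ge99.6\%$ at $n=80$.

Put $c=\cosh\sigma+\varepsilon$ and $s=\varepsilon(\cosh\zeta-1)$. Since $\dd x\,\dd y=T^2\dd\sigma\,\dd\zeta/2$, Eq.~(\ref{eq:KL}) becomes
\be
\Delta\le\frac{\lambda^2}2\int\frac{\dd\sigma}{c^2}\int\dd\zeta\;\varphi\Big(\frac sc,\beta c\Big),\qquad
\varphi(w,\gamma)=\frac1{(1+\gamma w)^2}+\frac{2\ln\frac{1+\gamma w}{1+w}-1}{(1+w)^2}\ge0 .
\ee
For each sign of $\zeta$ we have $|\dd\zeta|=\dd s/\sqrt{s(s+2\varepsilon)}\le\dd s/s$. The inner integral is thus at most $2h(\ln\beta c)$, where $h(l)=\int_0^\infty\varphi(w,e^l)\,\dd w/w$. Differentiating with $\gamma=e^l$ gives $h(0)=h'(0)=0$ and
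\be
h''(l)=2\gamma\int_0^\infty\frac{\dd w}{(1+w)^2(1+\gamma w)^2}\le\frac23\,e^{l/2},
\ee
by the Cauchy-Schwarz inequality. Therefore $h(l)\le\frac83(e^{l/2}-1-l/2)$.

Next we substitute $c=(1+\varepsilon)\cosh\xi$. Then $\cosh\sigma-1=(1+\varepsilon)(\cosh\xi-1)$, which implies $\sinh^2\sigma\ge(1+\varepsilon)\sinh^2\xi$ and $\dd\sigma/\dd\xi\le\sqrt{1+\varepsilon}$. Hence
\be
\Delta\le\frac{1-\varepsilon}{\sqrt{1+\varepsilon}}\cdot\frac83\int\dd\xi\,\sech^2\xi\,\Big[\sqrt{0.7\cosh\xi}-1-\tfrac12\ln(0.7\cosh\xi)\Big].
\ee
The required integrals are $\int\sech^{3/2}=\sqrt\pi\,\Gamma(\frac34)/\Gamma(\frac54)=2.39628$, $\int\sech^2=2$ and $\int\sech^2\ln\cosh=2-2\ln2$. They give $\frac83(2.00487-2+0.35667-0.30685)<0.146$, and Eq.~(\ref{eq:uniform}) follows from Eqs.~(\ref{eq:conseq}) and (\ref{eq:purity}). Since $m$ depends continuously on $q$, the bound $m<0.16$ also holds when the exponential tails of the poling profile are cut off far enough out.

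\paragraph{Guided pump at moderate gain}
For small $n$ a Gaussian reference is better. Keep $\eta=1/2$, and let $u=v=f$, where $f^2$ is a normal density of standard deviation $T$. Write $X=x/T$, $Y=y/T$ and $S(X)=\erf(X/\sqrt2)$, so that $U=(1-S)/2$. Angle brackets denote averages over independent standard normal $X$ and $Y$. Consider
\be
q=\lambda f(x)f(y)\,[1+\lambda^2\chi(X,Y)+O(\lambda^4)],
\ee
with $\chi$ odd in each variable. Its impurity is
\be
1-P=2n^2\,\big\langle[\chi-\tfrac14S(X)S(Y)]^2\big\rangle+O(n^3).
\label{eq:low}
\ee

To see this, note from Eq.~(\ref{eq:io}) that $B(q)-B(q_*)=q-q_*+O(\lambda^2\|q-q_*\|)$ in the Hilbert-Schmidt norm. Also $q-q_*=\lambda^3ff\,(\chi-UV)+O(\lambda^5)$. The projector $\Pi=1-|f\rangle\langle f|$ annihilates the range of $B(q_*)$, so $\Pi B(q)\Pi$ has the kernel $\lambda^3ff\,(\chi-SS/4)+O(\lambda^5)$. The block of $B(q)$ along $f$ is $\lambda+O(\lambda^3)$, and the off-diagonal blocks are $O(\lambda^3)$. Block elimination removes the latter. It changes $\Pi B\Pi$ by $O(\lambda^5)$ and the singular values by factors $1+O(\lambda^2)$. Thus $m=\|\Pi B\Pi\|_{\rm HS}^2+O(\lambda^8)$, and Eq.~(\ref{eq:low}) follows from $n=\lambda^2+O(\lambda^4)$ and $1-P=2m/n+O(m^2/n^2)$.

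Gaussian apodization has $\chi=0$. Since $\langle S^2\rangle=1/3$, its leading impurity is $n^2/72$. In the double pass \cite{hq23}, each pass has amplitude $\lambda/2$, and $B=A_2B_1+B_2A_1'$, where $A_1'$ is the idler counterpart of $A_1$. Both $A_2$ and $A_1'$ equal $1+O(\lambda^2)$, so the blocks $\Pi B_j\Pi$ add up to $O(\lambda^5)$. They are equal, because reversing the walk-off leaves $S(X)S(Y)$ unchanged. The unwanted amplitude is thus multiplied by $2\cdot2^{-3}$, and the leading impurity is $n^2/1152$.

A single pass can do better. With $Z_\pm=(X\pm Y)/\sqrt2$ and the Hermite polynomials $\mathrm{He}_j$, take
\begin{align}
q&=\frac{\lambda}{\sqrt{2\pi}\,T}\;e^{-Z_+^2/4}\big[1+\lambda^2\psi(Z_+)\big]\;e^{-Z_-^2/4}\big[1-\lambda^2\psi(Z_-)\big],\label{eq:herm}\\
\psi&=\frac1{4\pi}\Big(\frac{\mathrm{He}_2}2-\frac{\mathrm{He}_4}{24}+\frac{7\,\mathrm{He}_6}{2880}\Big).\nonumber
\end{align}
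Since $Z_+\propto z$ and $Z_-\propto\tau$, this is a poling profile times a pump pulse, and $\chi=\psi(Z_+)-\psi(Z_-)$. The generating function of the Hermite polynomials gives
\be
\big\langle S(X)S(Y)\,e^{tZ_+-t^2/2}\big\rangle=\erf^2\!\Big(\frac t{2\sqrt2}\Big)=\frac1\pi\Big(\frac{t^2}2-\frac{t^4}{24}+\frac{7t^6}{2880}-\dots\Big).
\ee
Hence $\psi(Z_+)$ is the orthogonal projection of $SS/4$ onto the polynomials in $Z_+$ of degree at most six. By the reflection $Y\to-Y$, the corresponding projection for $Z_-$ is $-\psi(Z_-)$. The two are orthogonal, so the average in Eq.~(\ref{eq:low}) equals $1/144-2\langle\psi^2\rangle$. With $\langle\mathrm{He}_j^2\rangle=j!$ we obtain
\be
1-P=\frac{n^2}{72}\Big[1-\frac9{\pi^2}\Big(1+\frac1{12}+\frac{49}{5760}\Big)\Big]+O(n^3).
\ee
The bracket equals $0.00436$. The leading impurity is $229$ times smaller than for Gaussian apodization and $14$ times smaller than for the double pass. This comparison is asymptotic in $n$, and it treats the tails of all three profiles as untruncated.

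\subsection{Interference properties}
For the source of Eq.~(\ref{eq:design}), signal and idler have the same wave packet and differ only in polarization and by a fixed delay. Once these are compensated, a balanced beam splitter maps $a_u^\dagger b_v^\dagger$ to $(e_1^{\dagger2}-e_2^{\dagger2})/2$, where $e_1$ and $e_2$ are the modes $u$ of the two output ports. Each port then carries a single-mode squeezed vacuum with only even photon numbers. The one-pair component gives no coincidences, so the two-photon HOM visibility is $100\%$. The pump group velocity does not appear in Eq.~(\ref{eq:design}). The $96.7\%$ limit of Ref.~\cite{harder} is therefore removed without changing the dispersion of the waveguide.

Counting $j$ idler photons with an ideal detector heralds the $j$-photon Fock state of the mode $u$. The same $u$ can be used for every $n$, with only the mask being changed. Sources of different brightness are then perfectly mode matched to each other and to a fixed reference field, compared with a mismatch of about $1\%$ at $n\approx10$ for the double pass \cite{hq23}.

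We do not claim these properties for the guided designs (\ref{eq:sech}) and (\ref{eq:herm}). They improve the purity, and their poling profiles are specific to one operating point.

\subsection{Source brightness}
Since $1+\sum_kn_k\le\prod_k(1+n_k)$, the sum rule implies
\be
n\le e^N-1,
\ee
with equality exactly when $K=1$. The source of Eq.~(\ref{eq:design}) is thus as bright as any single pass with the same integrated coupling can be. It reaches $80$ pairs at $N=4.39$, and the guided design (\ref{eq:sech}) does so at $N<4.55$ by Eq.~(\ref{eq:conseq}). The usual law $n=\sinh^2\sqrt N$, which neglects time ordering, would require $N=8.3$.

Harder et al.\ \cite{harder} report $3\times10^9$ pairs per joule at low power and about $80$ pairs at $2.5$~nJ, which corresponds to $N=7.5$. An exactly single-mode source would emit about $1800$ pairs at this coupling. Taken at face value in the lossless model, their figures imply $m\ge7.5-\ln81\approx3.1$, although loss or saturation could also account for part of the difference.

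These comparisons are made at equal $N$, which is not the same as equal pump energy. Apodization lowers the coupling per joule. A crossed pump is spread over a width $L\sin\vartheta$ instead of the few micrometers of a guided mode. For $L=8$~mm and $\vartheta$ between $0.05$ and $0.1$, this ratio of widths suggests an energy penalty of order $10^2$, or a few hundred nanojoules for $n=80$. This is only a rough estimate, and the actual value depends on $\Gamma$.

\section{Conclusion}
We have given a closed-form coupling that makes a single pass through a finite waveguide emit one pair of freely chosen modes at any gain. Within the standard model it attains unit purity, unit indistinguishability and the largest photon number allowed by its integrated coupling. Its sensitivity to shaping errors grows only polylogarithmically with the photon number. A guided pump of fixed shape cannot reach this ideal in a finite crystal, but suitable pump and poling profiles keep the unwanted modes below $0.16$ photons per beam at every brightness. None of the designs has been built or simulated, and we have not addressed collection efficiency, propagation loss or group-velocity dispersion. Equation~(\ref{eq:sech}) needs only a spectral pulse shaper and a domain-engineered crystal, which makes it the natural first experimental test.

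\end{document}
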